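# Temporally blocked split-step solutions of the nonlinear Schrödinger equation for simulating spinor BECs beyond GPU memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-splitting spectral method for the nonlinear Schrödinger equation (NLSE) moves the whole wave function through memory at every time step. On a graphics processing unit (GPU), this makes the run time proportional to the number $N$ of grid points and discourages grids larger than the device memory. In this paper, we show that the same trajectory can be computed, to any tolerance, with far less data movement. With a fast memory of $S$ words in $d$ dimensions and a bounded Courant number, our algorithm makes $N/S^{1/d}$ transfers per step, up to logarithmic factors. It needs no smoothness of the wave function or the potentials. For well-resolved runs the logarithms disappear. We also prove a matching lower bound for algorithms with a fixed schedule that form the intermediate states. As a case study, we treat a Raman-coupled pseudospinor Bose-Einstein condensate (BEC) in real and imaginary time.

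**ALGORITHM SUMMARY**

*Nature of problem:* Reproduce a split-step simulation of the pseudospinor NLSE when the grid exceeds the fast memory.

*Solution method:* Overlapping tiles are advanced many steps at a time with local fast Fourier transforms (FFTs). A narrow band of modes near the Nyquist frequency is corrected by iteration.

*Restrictions:* The results are proved operation counts in exact arithmetic. No implementation or timings are reported.

## 1. Introduction

The NLSE describes condensates, optical pulses and water waves, and most of its solutions must be found numerically. A standard tool is the time-splitting spectral (TSSP) method [1], which alternates FFTs with pointwise products.

Smith, Cooke and LeBlanc [2] moved a TSSP solver for pseudospinor BECs to GPUs and measured speedups of up to 85. Their time per step was linear in $N$ on large grids. They kept all data on one device to avoid transfers, and their benchmarks stopped when that device was full. Recent work on condensates identifies memory bandwidth as the method's limiting factor [3].

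For finite-difference schemes, the remedy is *temporal blocking*: a tile is loaded once and advanced many steps [4]. This now lets GPU stencil solvers run far beyond device memory [5]. However, it requires each step to read only nearby points, whereas a spectral step couples the whole grid. Reordering the FFT does not help, since its butterfly network needs $\Omega(N\log N/\log S)$ transfers [6]. Local Fourier methods [7–10] avoid the global transform, but they truncate or modify the spectral operator and exchange guard cells at every step.

In this paper, we give a temporally blocked algorithm for the unmodified, nonlinear TSSP scheme. It lowers the transfers per step from order $N$ to order $N/S^{1/d}$, up to logarithms, and we show that this rate is optimal. To our knowledge, it is the first algorithm proved to reproduce a nonlinear Fourier time-stepping scheme with $o(N)$ transfers per step.

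This paper is organized as follows. Section 2 describes the memory model, and Section 3 the equation and its discretization. Section 4 constructs the algorithm, and Section 5 proves the upper and lower bounds. Section 6 treats the imaginary-time propagation used for spin Hall ground states. Section 7 compares with earlier work, and Section 8 concludes.

## 2. GPU memory operation

We use the two-level model of Hong and Kung [6]. A fast memory holds $S$ complex numbers, and a slow memory holds everything else. The pair may be device and host memory, or on-chip and device memory.

Arithmetic, elementary functions and minima act exactly, at unit cost, on fast memory. A *transfer* moves one number between the levels. We write $Q$ for the transfers and $W$ for the operations per time step, averaged over the run. Tables of Fourier multipliers do not depend on the wave function and are precomputed, as in [2].

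We assume that a few grid lines fit in fast memory. The ordinary method, applied one axis at a time, then has $Q=O(N)$ and $W=O(N\log S)$.

## 3. Model and algorithm

### 3.1. The coupled pseudospinor Gross-Pitaevskii equation

We rescale the periodic box to unit side and consider, for $d\ge2$,

$$
i\partial_t\Psi=\Big[-\tfrac12\nabla^2+ik_L\sigma_z\partial_x+V+\tfrac12\delta\,\sigma_z+\tfrac12\Omega\,\sigma_x+\operatorname{diag}_s\Big(\sum_{s'}g_{ss'}|\Psi_{s'}|^2\Big)\Big]\Psi. \tag{1}
$$

Here $s,s'\in\{\uparrow,\downarrow\}$ and $k_L$ is the recoil momentum. The trap $V$, detuning $\delta$ and Raman coupling $\Omega$ are arbitrary real, time-independent arrays.

The grid has $n$ points per side, with $n$ a power of two, and $N=n^d$. We index its points by integers and write $\|\cdot\|$ for the $\ell^2$ norm. The run has $M$ steps of length $\tau$, with $M\tau\le T$. Its Courant number is

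$$v=\max(1,\tau n^2).$$

The fastest grid wave crosses $O(v)$ cells per step.

### 3.2. Algorithm

A TSSP step consists of a kinetic half-step, a pointwise map, and a second kinetic half-step. Treating the axes separately, we write it as $2d$ *stages*

$$
\Psi^{t+1}=G_t\big(u_t(D)\Psi^t\big). \tag{2}
$$

The map $G_t$ acts pointwise and may be the identity. The operator $u_t(D)$ is a Fourier multiplier along one axis. On each spin component its symbol is

$$
u(\theta)=e^{-i\omega(\theta)},\qquad \omega(\theta)=\alpha\theta^2+\beta\theta,\qquad -\pi<\theta\le\pi .
$$

Here $\alpha=\tau n^2/4$, while $\beta=\mp\tau k_Ln/2$ along $x$ and $\beta=0$ along the other axes. Thus $0\le\alpha\le v$ and $|\beta|\le |k_L|v/n$.

Our only assumption on the solution is that **the run (2) has pointwise amplitude at most $A$ wherever an interaction factor is applied**. Constants $C,c>0$, and those implicit in $O(\cdot)$, depend only on $d$, $k_L$, $g_{ss'}$, $A$ and $T$.

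In each interaction factor, we evaluate the densities at the clipped spinor $z\min(1,A/|z|)$ instead of $z$. This does not change the run. The clipping map has derivative of norm at most $\min(1,A/|z|)$, so the derivative of each interaction factor is within $C\tau$ of the identity. The other pointwise factors are unitary. Hence

$$
G_t(0)=0,\qquad |G_t(z)-G_t(z')|\le e^{C\tau}|z-z'|\quad\text{for all }z,z'\in\mathbb C^2. \tag{3}
$$

## 4. Implementing temporal blocking

The periodic extension of $u$ has a kink at the Nyquist frequency $\theta=\pi$, and also a jump when $\beta\neq0$. Its kernel therefore decays only algebraically. We separate this singularity from the rest of the symbol, as in Ewald summation [11]. The regular part has an effective light cone. The singular part is both narrow in frequency and weak, so it can be stored cheaply and corrected by iteration.

Fix a tolerance $0<\varepsilon<1/2$. Let $\ell$ be the largest power of two not exceeding $cS^{1/d}$, and set

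$$
\Lambda=C_0\log\frac{NM}{\varepsilon},\qquad \eta=e^{-\Lambda},\qquad b=\frac{4\Lambda}{\ell},\qquad \lambda=vb,\qquad \rho_0=2b\sqrt\Lambda ,
$$

where $C_0$ is a large constant. We assume

$$
Cn\le S\le N,\qquad S^{1/d}\ge C\Lambda^{3/2}. \tag{4}
$$

Then $4\ell\le n$, $1/n\le b\le1$ and $\rho_0\le1/2$. Also $|\beta|+\tau\le C\lambda$ and $N^2\eta\le1$. Let $\kappa$ be the largest power of two not exceeding $1/\rho_0$, so that $\kappa\asymp\ell/\Lambda^{3/2}$.

### 4.1. Splitting the kinetic factor

Let $\omega_{\rm per}$ be the $2\pi$-periodic extension of $\omega$. Let $Z$ be a centered normal variable with variance $b^2$ and density $h_b$. Define

$$
\widetilde\omega=h_b*\omega_{\rm per}-\alpha b^2,\qquad m=e^{-i\widetilde\omega},\qquad r=u-m .
$$

Write $\rho(\theta)$ for the distance from $\theta$ to the nearest odd multiple of $\pi$.

**Lemma 1.** *The function $m$ is entire and periodic, with modulus one on the real axis. For real $\theta$ and $|y|\le b$,*

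$$
|m(\theta+iy)|\le e^{C\lambda},\qquad |r(\theta)|\le C\lambda\,e^{-\rho(\theta)^2/4b^2}. \tag{5}
$$

*Proof.* The function $\widetilde\omega$ is entire, periodic and real on the real axis. The derivative of $\omega_{\rm per}$ consists of a density bounded by $Cv$ and point masses of size $2\pi|\beta|\le Cvb$ at the odd multiples of $\pi$. For $|y|\le b$ we have $|h_b(\theta+iy)|\le\sqrt e\,h_b(\theta)$. The periodization of $h_b$ is at most $C/b$. Hence $|\widetilde\omega'|\le Cv$ on this strip, which gives the first bound.

The polynomial $\omega$ satisfies $\mathbb E\,\omega(\theta+Z)=\omega(\theta)+\alpha b^2$. For $|\theta|\le\pi$, therefore,

$$\widetilde\omega(\theta)-\omega(\theta)=\mathbb E\big[(\omega_{\rm per}-\omega)(\theta+Z)\big].$$

The integrand vanishes unless $|Z|\ge\rho(\theta)$. It is bounded by $C\alpha(|Z|+Z^2)+C|\beta|(1+|Z|)$, whose root mean square is at most $C\lambda$. The Cauchy–Schwarz inequality and $\mathbb P(|Z|\ge\rho)\le2e^{-\rho^2/2b^2}$ give the second bound. ∎

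### 4.2. Advancing one tile

Partition the grid into cubic *tiles* of side $\ell$, and surround each by a concentric *box* of side $2\ell$. For given forcing arrays $f^t$, consider

$$
\varphi^{t+1}=G_t\big(m_t(D)\varphi^t+f^t\big),\qquad 0\le t<L. \tag{6}
$$

Restrict $\varphi^0$, the $f^t$ and the potentials to one box. Solve (6) there with periodic boundary conditions, using FFTs of length $2\ell$, and keep only the values on the tile. Doing this for all tiles defines the *patched solution* $\chi^t$.

**Lemma 2.** *If $1\le L\le c\ell/v$, then for $t\le L$,*

$$
\|\chi^t-\varphi^t\|\le CN^2\eta H,\qquad H=\|\varphi^0\|+\sum_{j<L}\|f^j\| .
$$

*Proof.* We use exponential weights in the manner of Combes and Thomas [12]. Extend both the global solution and the solution on a box $B$ periodically to $\mathbb Z^d$. On both, $m(D)$ acts as convolution with the Fourier coefficients of $m$. By (3) and (5), both are bounded pointwise by $e^{C\lambda L}H$.

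Fix $x_0$ in the tile, and put $w(x)=\prod_j\cosh\big(2b(x_j-x_{0,j})\big)$. This weight is a positive combination of the $2^d$ exponentials $e^{2b(\pm x_1\pm\cdots\pm x_d)}$. Conjugating $m(D)$ by the square root of one of them gives the symbol $m(\theta\pm ib)$. By (5), $m(D)$ and its adjoint therefore have norm at most $e^{C\lambda}$ on $\ell^2(w)$. By duality, $m(D)$ has the same bound in the norm

$$\|\xi\|_*^2=\sum_{x\in\mathbb Z^d}|\xi(x)|^2/w(x).$$

Let $\xi^t$ be the difference of the two solutions. On $B$, the potentials and forcings agree, so $\xi^0=0$ and $|\xi^{t+1}|\le e^{C\tau}|m_t(D)\xi^t|$ there. Outside $B$, we use the pointwise bound. This yields

$$
\|\xi^{t+1}\|_*\le e^{C\lambda}\|\xi^t\|_*+2e^{C\lambda L}H\,\|1_{B^c}\|_* ,
$$

and $\|\xi^0\|_*$ is bounded by the last term alone.

Every point outside $B$ differs from $x_0$ by more than $\ell/2$ in some coordinate. Thus $\|1_{B^c}\|_*^2\le Cb^{-d}e^{-b\ell}$. Since $\lambda L\le cb\ell$ with $c$ small,

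$$
|\xi^t(x_0)|\le\|\xi^t\|_*\le CL\,b^{-d/2}e^{C\lambda L-b\ell/2}H\le CN\eta H .
$$

Summing the squares over the grid completes the proof. ∎

### 4.3. Compressing the Nyquist band

Along the axis of the current stage, define three operators.

- $F$ is convolution with $(-1)^x\dfrac{\sin(2\rho_0x)}{\pi x}\,e^{-b^2x^2/2}$, truncated to $|x|\le\ell/2$.
- $J$ keeps every $\kappa$th point and multiplies by $\sqrt\kappa$.
- $K_t$ is a Fourier multiplier on the sampled grid. It equals $r_t(\theta)$ at the frequency $\kappa\theta$ when $\rho(\theta)\le\rho_0$, and zero at all other frequencies.

**Lemma 3.** *The operator $E_t=FJ^*K_tJF$ satisfies $\|E_t-r_t(D)\|\le CN\lambda\eta$ and $\|E_t\|\le C\lambda$.*

*Proof.* Before truncation, the symbol of $F$ is $\mathbb P\big(\rho(\theta+Z)\le2\rho_0\big)$. It is within $2\eta$ of one for $\rho\le\rho_0$, and within $2\eta$ of zero for $\rho\ge3\rho_0$. Replace it by exactly one and zero in these regions, and call the resulting multiplier $F_1$. The discarded kernel has $\ell^1$ norm at most $Ce^{-b^2\ell^2/8}\le C\eta$. Hence $\|F-F_1\|\le C\eta$.

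The operator $J$ maps a normalized plane wave of frequency $\theta$ to a normalized plane wave of frequency $\kappa\theta$. Its adjoint maps the latter to the sum of its $\kappa$ normalized aliases. Because $6\rho_0<2\pi/\kappa$, no two aliases lie in the support of $F_1$. It follows that

$$F_1J^*K_tJF_1=(r_t1_{\rho\le\rho_0})(D).$$

By (5), this is within $C\lambda\eta$ of $r_t(D)$. Replacing $F_1$ by $F$ costs at most $C\eta\|J\|^2\|K_t\|\le C\kappa\lambda\eta$. The bound on $\|E_t\|$ then follows from (5). ∎

### 4.4. Sweeping a time window

To advance a stored state $\psi^0$ through a *window* of $L\le c\kappa/v$ stages, initialize sampled arrays $Y^0,\dots,Y^{L-1}$ to zero. Then repeat the following *sweep* $q$ times.

1. For each tile, load $\psi^0$ and the potentials on its box. Run all $L$ stages of (6) there, with $f^t=FJ^*Y^t$. At stage $t$, add $JF(1_{\rm tile}\chi^t)$ to an initially zero accumulator in slow memory.
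2. For each $t$, apply $K_t$ to the accumulator, one line at a time. Store the result as the new $Y^t$.

In the last sweep, also store $\chi^L$. Thus sweep $p$ produces the patched solution $\chi_p$ with forcing $E_t\chi_{p-1}^t$, where $\chi_0=0$. This is a form of waveform relaxation [13].

**Lemma 4.** *A sweep uses $O(N)$ transfers, $O(N)$ words of slow memory and $O(NL\log S)$ operations. If $\psi^t$ denotes the evolution of $\psi^0$ under (2), then*

$$
\max_{t\le L}\|\chi_q^t-\psi^t\|\le C\big[(C_1\lambda L)^q+N^2\eta\big]\|\psi^0\|,\qquad C_1\lambda L\le\tfrac12 . \tag{7}
$$

*Proof.* Loading all boxes takes $O(N)$ transfers. Since $F$ has range $\ell/2$, a tile reads and updates only $O(\ell^d/\kappa)$ sampled values per stage. The second part of the sweep moves $O(N/\kappa)$ values per stage. The total is $O(N+LN/\kappa)=O(N)$, which also bounds the storage. All convolutions are performed by FFTs of length $O(\ell)$ or $n/\kappa$. By (4), the working arrays fit in fast memory.

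For the error, note that $\lambda L\le c\kappa b\le c$. Put $\Delta_p=\max_t\|\chi_p^t-\psi^t\|$, so that $\Delta_0\le C\|\psi^0\|$. Let $\varphi_p$ be the global solution of (6) with the forcing of sweep $p$. Subtracting (2), and using (3) and Lemma 3, gives

$$
\|\varphi_p^{t+1}-\psi^{t+1}\|\le e^{C\lambda}\Big(\|\varphi_p^t-\psi^t\|+C\lambda\Delta_{p-1}+CN\lambda\eta\|\psi^0\|\Big). \tag{8}
$$

Lemma 2 applies with $H\le C(\|\psi^0\|+\lambda L\Delta_{p-1})$. Combining it with (8), iterated over $t$, we obtain

$$\Delta_p\le C_1\lambda L\,\Delta_{p-1}+CN^2\eta\|\psi^0\|.$$

Taking $c$ small makes $C_1\lambda L\le1/2$, and (7) follows. ∎

## 5. Performance bounds

### 5.1. Upper bound

We call a run *resolved* if, at every stage, its modes with $\max_j|\theta_j|>3\pi/4$ have total norm at most $c\varepsilon\|\Psi^0\|/M$.

**Theorem 1.** *Assume (4) and $Mv\ge S^{1/d}$. Using $O(N)$ words of slow memory, one can form every state of the run (2) with error at most $\varepsilon\|\Psi^0\|$, at the following costs per step.*

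*(a) For every run satisfying the amplitude bound,*

$$Q=O\!\left(\frac{Nv\,\Lambda^{5/2}}{S^{1/d}}\right),\qquad W=O(N\Lambda\log S).$$

*(b) Fix $0<\zeta<1/d$ and $a>0$. If $M/\varepsilon\le N^a$, then, with constants also depending on $\zeta$ and $a$,*

$$Q=O\!\left(\frac{Nv}{S^{1/d-\zeta}}\right),\qquad W=O(N\log S).$$

*(c) For a resolved run,*

$$Q=O\!\left(\frac{Nv}{S^{1/d}}\right),\qquad W=O(N\log S).$$

*Proof.* In each case we choose a window length $L$. If it is less than $2d$, the ordinary method already meets the stated bound. Otherwise the run has $O(M/L)$ windows, because $M\ge S^{1/d}/v\ge L$.

For (a) and (b), take

$$q=\Big\lceil\frac{\Lambda}{\log\big(1/(C_1\lambda L)\big)}\Big\rceil .$$

By Lemma 4, each window has relative error at most $CN^2\eta$. By (3), the remaining stages amplify an error by at most $e^{2dCM\tau}=O(1)$. Induction over the windows keeps their starting norms below $C\|\Psi^0\|$. The total error is thus at most $CMN^2\eta\|\Psi^0\|$, which is below $\varepsilon\|\Psi^0\|/2$ for large $C_0$. The costs are

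$$Q=O(qN/L),\qquad W=O(qN\log S).$$

For (a), choose $L=\lfloor c\kappa/v\rfloor$. Then $q=O(\Lambda)$ and $L\asymp\ell/(v\Lambda^{3/2})$.

For (b), we have $N\le S^d$, so $\Lambda=O(\log S)$. Choose $L=\lfloor\ell^{1-d\zeta}/v\rfloor$. For large $S$, this satisfies $L\le c\kappa/v$ and $C_1\lambda L\le\ell^{-d\zeta/2}$. Hence $q=O(1)$. For bounded $S$, use the ordinary method.

For (c), choose $L=\lfloor c\ell/v\rfloor$, and make one pass over the tiles with $f^t=0$. By Lemma 2 and the same induction, the result is within $\varepsilon\|\Psi^0\|/2$ of the run in which $m_t$ replaces $u_t$. Since $m_t(D)$ is unitary, that run differs from (2) by at most

$$
C\sum_t\|r_t(D)\Psi^t\|\le CM\Big(\lambda\eta+\frac{c\varepsilon}{M}\Big)\|\Psi^0\|\le\frac{\varepsilon}{2}\|\Psi^0\|.
$$

Here we used (5) for $\rho\ge\pi/4>\rho_0$, and $|r|\le2$ on the remaining modes. ∎

In (b) and (c), the arithmetic has the same order as that of the ordinary method.

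### 5.2. Lower bound

Call an algorithm *admissible* if it meets three conditions.

- Its schedule of operations and transfers does not depend on the initial state.
- Its operations are continuous functions of the contents of fast memory.
- For every grid point and time step, an approximation of that value appears in fast memory at a scheduled moment. The resulting array at each step has error at most $\varepsilon\|\Psi^0\|$.

Recomputation, compression and arbitrary linear transforms are allowed. Both the ordinary method and our algorithm are admissible.

**Theorem 2.** *Suppose that $\tau\ge n^{-2}$, $N\ge CS$, $v\le S^{1/d}\le Mv\le n$ and $\varepsilon\le c/\sqrt M$. Every admissible algorithm has*

$$Q\ge\frac{cNv}{S^{1/d}} .$$

*This holds even if it need only handle resolved runs with $V=\delta=\Omega=0$.*

*Proof.* We first show that any large set of space-time values has large numerical rank. We then apply this to the values formed between transfers.

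Take initial states $f$ with only the $\uparrow$ component present and with frequencies $|\theta_j|\le\pi/2$. Let $\Pi$ project onto these frequencies, and let $U$ be one free time step. For a nonempty set $X$ of space-time grid points, define

$$Rf=\big((U^tf)(x)\big)_{(t,x)\in X}.$$

The entries of $\Gamma=RR^*$ are values of the kernels of $U^{t-t'}\Pi$. Its diagonal entries are at least $2^{-d}$, and each kernel has squared $\ell^2$ norm at most one.

Van der Corput's estimate [14, Theorem 5.9] states that if $|\phi''|=\mu>0$ is constant on an interval $I$ of length at least one, then

$$\Big|\sum_{k\in I}e^{2\pi i\phi(k)}\Big|\le C\big(|I|\mu^{1/2}+\mu^{-1/2}\big).$$

The kernel of $U^t\Pi$ is a product of $d$ such sums, each divided by $n$, with $\mu=2\pi v|t|/n^2$. For $1\le|t|\le M\le n/v$, it is therefore bounded by $C(v|t|)^{-d/2}$.

Set $t_0=\lceil(|X|/v^d)^{1/(d+1)}\rceil$. In each row of $\Gamma$, use the $\ell^2$ bound for $|t-t'|\le t_0$ and the pointwise bound otherwise. The Frobenius norm then satisfies

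$$
\|\Gamma\|_F^2\le|X|\big(2t_0+1+C|X|(vt_0)^{-d}\big)\le C|X|\,t_0 .
$$

Let $k$ count the eigenvalues of $\Gamma$ that are at least $2^{-d-1}$. Since $\operatorname{tr}\Gamma\ge2^{-d}|X|$, their sum is at least $2^{-d-1}|X|$. It is also at most $\sqrt k\,\|\Gamma\|_F$. Hence

$$k\ge c|X|/t_0. \tag{9}$$

On a $k$-dimensional space $\mathcal V$ of initial states, we have $\|Rf\|\ge2^{-(d+1)/2}\|f\|$.

Now divide the execution into segments of $S$ transfers, as in [6]. Let $X$ be the set of values formed in one segment. They are determined by at most $2S$ complex numbers, namely the initial contents of fast memory and the numbers loaded. These depend continuously on $f$.

Suppose that $k>2S$. By the Borsuk–Ulam theorem, every sphere about zero in $\mathcal V$ contains a pair $\pm f$ for which these $2S$ numbers agree. The algorithm then forms the same values on $X$ for $f$ and $-f$.

As the radius tends to zero with the grid fixed, the true values are $\pm Rf+O(\|f\|^3)$, and the runs are resolved. Accuracy for both inputs forces

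$$\|Rf\|\le\big(\varepsilon\sqrt M+o(1)\big)\|f\|,$$

which is a contradiction. Thus $k\le2S$.

By (9), $|X|\le CSt_0$. Since $v\le S^{1/d}$, this implies $|X|\le CS^{1+1/d}/v$. All $NM$ values must be formed, so the number of transfers is at least

$$\frac{cNMv}{S^{1/d}}-S.$$

The hypotheses $Mv\ge S^{1/d}$ and $N\ge CS$ absorb the last term. ∎

The proof also covers longer runs, provided the algorithm finishes each stretch of $\lfloor n/v\rfloor$ steps before starting the next. Indeed, $\Gamma$ depends only on time differences, so the bound applies to each stretch.

## 6. Example: ground states of the spin Hall system

The spin Hall states of [2] were obtained from (1), with a spatially varying $\Omega(y)$, by imaginary-time propagation and renormalization. The normalization is one more global dependence at every step, and the same sweeps can handle it.

**Proposition 3.** *Parts (a) and (b) of Theorem 1 hold for imaginary-time propagation with renormalization after each step. The constants now also depend on a lower bound for $V$, upper bounds for $|\delta|$ and $|\Omega|$, and a number $\nu_*$ such that the accumulated normalization factors lie in $[1/\nu_*,\nu_*]$.*

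*Proof.* Take $u=e^{-\omega}$ and $m=e^{-\widetilde\omega}$. We have $\omega\ge-\tau k_L^2/4$, so $\|u(D)\|\le e^{C\tau}$. In cases (a) and (b) we also have $\lambda\le1$, so the estimates for $\widetilde\omega$ in Lemma 1 again give (5). Each $G_t$ is a linear map of norm at most $e^{C\tau}$, plus a $C\tau$-Lipschitz map that vanishes at zero. Hence (3) holds, and Lemmas 2–4 apply apart from the normalization.

Write $\Phi^t=\nu_t\Psi^t$, where $\nu_t$ undoes all normalizations made so far. Then

$$
\Phi^{t+1}=\nu_t\,G_t\big(u_t(D)\Phi^t/\nu_t\big),\qquad \nu_t=\|\Phi^{t'}\|/\|\Psi^0\|,
$$

where $t'$ is the first stage of the current time step. Clip $\nu_t$ to $[1/\nu_*,\nu_*]$, which does not change the exact run.

The map $z\mapsto\nu G_t(z/\nu)$ satisfies (3), and its linear part is independent of $\nu$. Changing $\nu$ to $\nu'$ therefore changes its value by at most $C\tau|\nu-\nu'||z|$. In particular, a time step is $e^{C\tau}$-Lipschitz on states of norm $O(\|\Psi^0\|)$.

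Use windows consisting of whole time steps. During each sweep, accumulate $\|\chi^{t'}\|^2$ over the tiles, and use the resulting clipped $\nu_t$ in the next sweep. This adds at most $C\tau\Delta_{p-1}\le C\lambda\Delta_{p-1}$ to (8), so (7) is unchanged. Dividing $\Phi$ by its computed normalization changes the error by a constant factor. The extra traffic is one scalar per tile and step. ∎

## 7. Discussion

Table 1 places these bounds beside earlier approaches.

| Method | Computation | Transfers per step |
|---|---|---|
| Global FFTs [2, 6] | Nonlinear spectral scheme | At least order $N$ |
| Local Fourier methods [7–10], streamed step by step | Truncated or modified spectral operator | Order $N$ |
| Temporal blocking [4, 5] | Finite stencils | $O(N/S^{1/d})$ at best |
| Blocking covers [15] | Linear 2D multigrid | $O(N/S^{1/5})$ |
| This work, general runs | Nonlinear spectral scheme | $O(Nv\Lambda^{5/2}/S^{1/d})$ |
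| This work, resolved runs | Nonlinear spectral scheme | $\Theta(Nv/S^{1/d})$ |

*Table 1: Data movement when the grid greatly exceeds the fast memory. The last entry holds under the hypotheses of both theorems.*

The closest precedents for blocking an iteration with long-range couplings are the blocking covers of Leiserson, Rao and Toledo [15] and the sparse-plus-low-rank method of Knight, Carson and Demmel [16]. Both rely on linearity. Our iteration instead uses the fact that the long-range part has norm $O(\lambda)$, which lets it pass through the nonlinearity.

Overlapping tiles with local FFTs come from [7, 8], and light-cone decompositions of a propagator appear in quantum simulation [17]. Andersson and Yehudayoff [18] used Borsuk–Ulam to turn a rank bound into a memory bound for online convolution. Theorem 2 combines that idea with a dispersive estimate.

The results have three limits. First, they are asymptotic. Overlapping boxes repeat each local update $2^d$ times per sweep, and only measurements can show at what size the saved traffic outweighs this work. Rounding errors are not analyzed. Second, the gain disappears when $v$ is comparable to $S^{1/d}$, as Theorem 2 shows it must. Third, the lower bound concerns algorithms that form the intermediate states, and a logarithmic gap remains for unresolved runs.

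## 8. Conclusion

In this paper, we showed that the global Fourier transforms of the TSSP method do not require a pass through memory at every step. The pseudospinor NLSE can be advanced on a grid much larger than the device memory, in real or imaginary time, with order $Nv/S^{1/d}$ transfers per step up to logarithms. For resolved real-time runs, this rate is attained without logarithmic loss, with the usual order of arithmetic, and it is optimal among admissible algorithms.
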